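\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\sO}{\mathcal{O}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\FS}{FS}
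\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Varieties on which the Frobenius pushforwards of the structure sheaf split}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the iterated Frobenius pushforwards of the structure sheaf of a smooth projective variety are direct sums of line bundles exactly when the variety is an equivariant compactification of an ordinary semiabelian variety. This answers a question of Achinger. To that end, we show that the splitting passes, up to a twist, to the divisors cut out by generators of the Cox ring, and we restrict the singularities that such divisors can have. In particular, the structure sheaf alone detects whether a variety with trivial Albanese is toric.
\end{abstract}

\maketitle

\section{Introduction}

A vector bundle on a projective variety seldom breaks up into line bundles. When a bundle that is naturally attached to the variety does so, one expects the variety to be very special. In characteristic $p>0$, a basic supply of such bundles comes from the Frobenius map $F\colon X\to X$. By Kunz's theorem \cite{Kun}, the sheaves $F^e_*\sO_X$ are locally free precisely when $X$ is smooth. This article is about the following global counterpart of local freeness:
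\begin{equation}\tag{$*$}\label{star}
F^e_*\sO_X \text{ is a direct sum of line bundles for infinitely many } e.
\end{equation}

There are two classical sources of examples: smooth toric varieties, by work of Thomsen and B\o gvad \cite{Tho,Bog}, and ordinary abelian varieties. They have a common explanation. Call a semiabelian variety $H$ \emph{ordinary} if it is an extension of an ordinary abelian variety by a torus. Its Frobenius kernels are then diagonalizable. If $X$ is a smooth equivariant compactification of $H$, then $F^e$ is the quotient of $X$ by the $e$-th Frobenius kernel, and the eigensheaves of $F^e_*\sO_X$ are line bundles.

In the opposite direction, Achinger proved that a smooth projective variety is toric if $F_*L$ splits for \emph{every} line bundle $L$ \cite{Ach15}. He closed his paper by asking for a structure theorem under the hypothesis on $\sO_X$ alone, and he suggested what the answer could be.

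\begin{question}[{\cite[\S3]{Ach15}}]\label{q.main}
Is every smooth projective variety satisfying \eqref{star} an equivariant compactification of an ordinary semiabelian variety?
\end{question}

Sannai and Tanaka answered this when $K_X$ is pseudo-effective, in which case $X$ is an ordinary abelian variety \cite{ST}. Ejiri and Sannai showed that a single $e$ with $p^e>2$ is then enough \cite{ES}. When $K_X$ is not pseudo-effective, there are computations in examples, such as quadrics \cite{Ach12} and the quintic del Pezzo surface \cite{Har}, but we know of no earlier structure theorem. Our first result treats the case opposite to that of abelian varieties.

\begin{theoremA}[Theorem \ref{thm.toric}]
A smooth projective variety with trivial Albanese variety satisfies \eqref{star} if and only if it is toric.
\end{theoremA}

From it we obtain an affirmative answer to Question \ref{q.main} in every dimension and every characteristic.

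\begin{theoremB}[Theorem \ref{thm.main}]
For a smooth projective variety $X$, the following are equivalent:
\begin{enumerate}
\item $X$ satisfies \eqref{star}.
\item $X$ is an equivariant compactification of an ordinary semiabelian variety.
\end{enumerate}
In that case, the Albanese morphism of $X$ is a Zariski locally trivial bundle with toric fibers.
\end{theoremB}

Two families of examples show how delicate the hypothesis is. One value of $e$ does not suffice: if $p$ is odd and divides $n$, then $F_*\sO_X$ splits on the smooth quadric of dimension $2n$ \cite{Ach12}. Nor can $\sO_X$ be replaced by an arbitrary line bundle: on a complete flag variety, all the Frobenius pushforwards of $\omega_X^{1/2}$ split \cite{Ande}.

Let us outline the proof of Theorem A. Like Achinger, we show that the Cox ring $S$ is regular. His hypothesis says that $F_*S$ is free, so that Kunz's theorem applies. Condition \eqref{star} concerns only one of the $p^{e\rho(X)}$ graded summands of $F^e_*S$, and we proceed differently. In Section \ref{sec.cox}, we show that $S$ is finitely generated and that its quotients by generators inherit a twisted form of \eqref{star}. If $S$ is singular, one of these quotients is singular at a smooth point of $\Spec S$. In Section \ref{sec.hyp}, we prove that such a hypersurface singularity must be a quadric in four or six variables with a very particular grading. These quadrics are ruled out in Section \ref{sec.reg}. Theorem B is deduced in Section \ref{sec.alb}.

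\begin{convention}
We work over an algebraically closed field $k$ of characteristic $p>0$, and we write $q=p^e$, $q_0=p^{e_0}$, and so on. Elements, ideals, modules, and localizations of graded rings are understood to be homogeneous.
\end{convention}

\section{Preliminaries on Frobenius and Multigraded Rings}

\subsection{Germs and split classes}
Let $\Lambda$ be a lattice. A \emph{germ} $(R,\fm)$ is the localization of a finitely generated $\Lambda$-graded $k$-algebra at a prime. We put $\kappa=R/\fm$, and $\dim R$ means the height of $\fm$. The germ is \emph{closed} if $\kappa_0=k$. Let $\Lambda_R$ be the quotient of $\Lambda$ by the degrees of the units of $R$. A \emph{generator} is an element of $\fm\setminus\fm^2$. The \emph{weights} of $R$ are the degrees in $\Lambda_R$ of a minimal system of generators, and a \emph{cocharacter} is a homomorphism $\Lambda_R\to\bZ$. We write $\beta_i$ for Betti numbers.

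For a graded module $M$, set
\[
\Phi^eM=\bigoplus_{D\in\Lambda}M_{qD},
\]
where $r\in R$ acts as $r^q$. This functor is exact and commutes with localization, and $\Phi^{e+e'}=\Phi^e\Phi^{e'}$. The module $F^e_*R$ is the direct sum of the $\Phi^e(R(G))$ for $G\in\Lambda/q\Lambda$. An element of $R_{qD}$ is a minimal generator of $\Phi^eR$ exactly when it is not in $\fm^{[q]}$.

\begin{definition}
A class $G\in\Lambda$ is \emph{free} for $R$ if $\Phi^e(R(G))$ is free for all $e$. It is \emph{split} if these modules are also nonzero. If $R(G')$ is a direct summand of $\Phi^e(R(G))$, we call $G'$ a \emph{descendant} of $G$ of level $e$.
\end{definition}

The descendants of a split class are free, and at least one of each level is split. All of them are split if $R$ is a domain whose degrees generate $\Lambda$. If $0$ is free, then it is split and is its own descendant, and $R$ is $F$-split.

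Let $R$ be a closed germ, and choose units whose degrees form a basis of $\ker(\Lambda\to\Lambda_R)$. Setting them equal to $1$ gives a germ with residue field $k$, which we grade by $\Lambda_R/\text{torsion}$. We call it a \emph{slice} of $R$. A slice of a regular germ is regular and has the same weights, modulo torsion.

\begin{lemma}\label{lem.slice}
Let $G$ be split and let $G'$ be a descendant of level $e\gg0$. Then $G'+\tau$ is free whenever $\tau$ is torsion in $\Lambda_R$. In particular, if $R$ is closed and $G'$ is split, then $G'$ is split for a slice of $R$.
\end{lemma}
\begin{proof}
If $q\tau=0$ in $\Lambda_R$, then twisting by $\tau$ does not change $\Phi^e(R(G))$, so $G'+\tau$ is a descendant too. A torsion class of order prime to $p$ is divisible by all powers of $p$, so adding it preserves freeness. Finally, $\Phi^{e'}$ of the class $G'$ on the slice is a direct summand of the module induced by $\bigoplus_\tau\Phi^{e'}(R(G'+\tau))$.
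\end{proof}

The \emph{complexity} of a prime $\fp$ is the transcendence degree over $k$ of the field of degree zero fractions of $R/\fp$. It does not increase under specialization.

\begin{lemma}\label{lem.growth}
Let $R$ be a localization of a finitely generated graded domain whose degree zero part is $k$ and whose units are constant. Let $M$ be a finite $R$-module supported on primes of complexity at most $c$. Then $\beta_i(\Phi^eM)=O(q^c)$ for each $i$.
\end{lemma}
\begin{proof}
We may argue before localizing. Write $R$ as a quotient of a graded polynomial ring $Q$. By \cite[Proposition 3.3.2]{Avr}, it suffices to bound the Betti numbers over $Q$. Applying $\Phi^e$ to a finite free $Q$-resolution of $M$ shows that $\operatorname{Tor}^Q(k,\Phi^eM)$ lives in a finite set of degrees independent of $e$. In each of them, the Koszul complex of $\Phi^eM$ has dimension $O(q^c)$.
\end{proof}

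\subsection{Cutting by a generator}
Let $x$ be a generator of $R$ that is a nonzerodivisor, and let $M$ be a finite $R/x$-module. Nagata's change of rings theorem \cite[Theorem 2.2.3]{Avr} states that
\begin{equation}\label{eq.nagata}
\beta_i^R(M)=\beta_i^{R/x}(M)+\beta_{i-1}^{R/x}(M).
\end{equation}
Taking $i=2$ and $M=\Phi^e((R/x)(G))$ gives the following.

\begin{lemma}\label{lem.cut}
If $G$ and $G-\deg x$ are free for $R$, then $G$ is free for $R/x$. \qed
\end{lemma}

To produce such pairs of classes, we use the ideals $I_e$ of \cite{AE}. Here $r\in I_e$ if $\varphi(r)\in\fm$ for every $R$-linear map $\varphi\colon F^e_*R\to R$.

\begin{lemma}\label{lem.pair}
Suppose that $0$ is split, and let $x$ be a generator of degree $w$. If $N<q$ and some $u\in R_{qE+Nw}$ is not in $I_e+x^NR_{qE}$, then $-E-w$ is a descendant of $0$.
\end{lemma}
\begin{proof}
It is enough to show that $x^{q-N}u\notin\fm^{[q]}$. Write $\fm=(x)+I$ with $x\notin I$. If $x^{q-N}u\in bx^q+I^{[q]}$ with $b\in R_{qE}$, then $x^q(u-bx^N)\in I^{[q]}$. Some $\varphi$ sends $u-bx^N$ to a unit, and applying it yields $x\in I$, a contradiction.
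\end{proof}

Note that this proof does not need $R$ to be noetherian.

\subsection{Invariant lines}
Suppose that a reduced closed germ has a nonzero element whose degree in $\Lambda_R$ is not torsion. By the Hilbert--Mumford criterion, it has a one-dimensional quotient domain in which all nonzero elements of torsion degree are units. We call such a quotient an \emph{invariant curve}.

\begin{lemma}\label{lem.line}
Let $R$ be such a germ. Suppose that $0$ is split and that $\Lambda_R$ has no torsion prime to $p$. Then $R$ has an invariant curve of the form $\kappa[y]$.
\end{lemma}
\begin{proof}
By noetherian induction, we may assume that every nonzero proper quotient of $R$ for which $0$ is split has only torsion degrees. We show that any invariant curve $C$ then works.

Suppose first that $R$ is not strongly $F$-regular, and let $J$ be its test ideal. All maps $F^e_*R\to R$ preserve $J$, so $\Phi^eJ=J\Phi^eR$. Thus $0$ is split for $R/J$, and therefore each $\Phi^eR$ has a basis of elements of torsion degree. Let $\Gamma\subset\Lambda_R$ be the rank one group generated by the degrees of $C$. If $0\ne\tau\in\Gamma$ were torsion, it would be a descendant of $0$. For $e\gg0$, the module $\Phi^e(R(\tau))$ would then be generated by non-units of torsion degree, and these vanish on $C$. But $\Phi^e(C(\tau))\ne0$. Hence $\Gamma=\bZ D$, where $C_{qD}\neq0$ for $e\gg0$. Expanding in a basis of $\Phi^eR$, we see that $C_{qD}$ contains a nonzero unit multiple of a $q$-th power. So $C_D\ne0$, as required.

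Suppose next that $R$ is strongly $F$-regular, hence a normal domain. Assume that there are a generator $y$ of degree $w$ and an element $u\in R_{Nw}\setminus y^NR$. Strong $F$-regularity passes to the completion, so the ideals $I_e$ tend to zero $\fm$-adically by Chevalley's lemma. Thus $u\notin I_e+y^NR$ for $e\gg0$. By Lemmas \ref{lem.pair} and \ref{lem.cut}, the class $0$ is split for $R/y$. Then $R/y$ has only torsion degrees, and $C=\kappa[y]$.

Otherwise $R_{N\deg y}=y^NR_0$ for all generators $y$ and all $N$. Two generators that are nonzero on $C$ then have associated powers. By normality, one of them divides the other. So only one member of a minimal system of generators is nonzero on $C$.
\end{proof}

\section{Basic Frobenius Geometry of the Cox Ring}\label{sec.cox}

A smooth projective variety satisfying \eqref{star} is $F$-split \cite[Lemma 3.2]{ST}. By Krull--Schmidt, $F^e_*\sO_X$ then splits for all $e$, say
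\[
F^e_*\sO_X\simeq\bigoplus_{E\in\Pic X}\sO_X(-E)^{\oplus m(E;q)}.
\]
The projection formula gives
\begin{equation}\label{eq.h0}
h^0(qD)=\sum_E m(E;q)\,h^0(D-E).
\end{equation}
Let $\FS(X)$ be the set of classes $E$ that occur for some $e$. For toric varieties, this set (without $0$) is the \emph{Frobenius support} of \cite[\S3]{CRO}. We borrow from there the use of \eqref{eq.h0} and the pairing of big classes $E$ and $-K_X-E$.

\begin{convention}
Until the end of Section \ref{sec.reg}, $X$ is a smooth projective variety of dimension $d\geq1$ that satisfies \eqref{star} and has trivial Albanese variety. Since our goal is the regularity of its Cox ring, we may assume that $k$ is uncountable.
\end{convention}

\subsection{Finite generation}

\begin{proposition}\label{prop.basic}
The set $\FS(X)$ is finite, and it contains a class $E_0$ such that $E_0$ and $-K_X-E_0$ are big. Moreover, $X$ is globally $F$-regular and $\Pic X$ is a lattice.
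\end{proposition}
\begin{proof}
The inclusions and projections of the summands $\sO_X(-E)$ show that $m(E;q)$ is at most $h^0(qE)$ and at most $h^0((1-q)K_X-qE)$. So $\FS(X)$ is numerically bounded, and it is finite because $\Pic X$ is finitely generated. Hence there are $E_0$ and $c>0$ with $m(E_0;q)\geq cq^d$ for infinitely many $e$. Then $E_0$ and $-K_X-E_0$ are big.

Let $D$ be an effective divisor. Since $h^0(D,qE_0)=O(q^{d-1})$, some split inclusion $\sO_X(-E_0)\to F^e_*\sO_X$ is given by a section vanishing on $D$. So $\sO_X\to F^e_*\sO_X(D)$ splits for $e\gg0$, which is global $F$-regularity. Taking $D$ sufficiently ample, Fujita vanishing shows that a torsion line bundle $L$ has no higher cohomology. Thus $h^0(L)=\chi(L)=\chi(\sO_X)=1$ and $L$ is trivial.
\end{proof}

Let $\Lambda=\Pic X$ and let $S=\bigoplus_{D\in\Lambda}H^0(X,D)$ be the Cox ring. It is factorial, and its prime elements correspond to the prime divisors of $X$. The classes $0$ and $-E_0$ are split for $S$, and so is $K_X$ by duality. By Proposition \ref{prop.basic}, the ideals $I_e\subset S$ decrease to zero.

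\begin{proposition}
The ring $S$ is finitely generated.
\end{proposition}
\begin{proof}
Each generator $x$ defines a prime divisor. If this divisor has positive Iitaka dimension, choose $u\in S_{N\deg x}$ not proportional to $x^N$. Then $u\notin I_e+kx^N$ for $e\gg0$, and Lemma \ref{lem.pair} gives $\deg x\in\FS(X)$. So it suffices to show that only finitely many prime divisors have Iitaka dimension zero. Call these \emph{exceptional}.

For a $\bQ$-effective class $D$, let $\Pi(D)$ be the set of components of the effective $\bQ$-divisors in this class. Let $C(D)$ be the closed cone and $\Lambda(D)$ the lattice that they span. The class $D$ lies in the relative interior of $C(D)$, and $\Pi$ and the Iitaka dimension $\nu$ are constant on the rational points of this interior. We prove by induction on $\dim C(D)$ that $\Pi(D)$ contains finitely many exceptional divisors. The case of an ample $D$ is what we need.

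The claim is clear if $\nu=0$, so let $\nu>0$. For $D'\in\Lambda(D)$ in the relative interior of $C(D)$, the numbers $h^0(qD')$ grow like $q^\nu$. By \eqref{eq.h0}, there is $E\in\FS(X)$ of Iitaka dimension $\nu$ such that $D'-E$ is effective. In particular, $\Pi(E)\subset\Pi(D)$.

Suppose that one such $E$ lies on the boundary of $C(D)$. The inductive hypothesis applies to $E$. Moreover, the members of $\Pi(D)\setminus\Pi(E)$ are linearly independent modulo the span of $C(E)$. Indeed, a relation would give a function $f$ whose divisor is supported in $\Pi(D)$, with $\ord_Pf\ne0$ for some $P\notin\Pi(E)$. As $D$ and $E$ have the same Iitaka dimension, $f$ is algebraic over the field of ratios of sections of multiples of $E$. But $\ord_P$ is trivial on that field.

Suppose instead that all such $E$ are interior. Then there is $c>0$ such that $\ell(D')\geq c\|\ell\|$ for every interior lattice point $D'$ and every $\ell$ in the dual cone. We deduce that $C(D)$ is polyhedral by Diophantine approximation, in the spirit of \cite{CL}. Let $v$ be a boundary point with a unique supporting hyperplane $\ell=0$, and take $\lambda\in\Lambda(D)$ with $\ell(\lambda)>0$. By Dirichlet's theorem, there are lattice points $v_j=t_jv+o(1)$ with $t_j\to\infty$. For $j\gg0$ the point $\lambda+v_j$ is interior, so $\ell(\lambda)\geq c\|\ell\|$. Hence $\ell$ is proportional to an integral functional of norm at most $1/c$. These finitely many functionals cut out $C(D)$ by \cite[Theorem 18.8]{Roc}. Since $\nu>0$, the exceptional divisors in $\Pi(D)$ lie on the finitely many facets, and induction applies to each facet.
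\end{proof}

\begin{lemma}\label{lem.fixed}
The fixed locus in $\Spec S$ of a nonzero cocharacter $\gamma$ has codimension at least $2$. If it has a component of codimension $2$, then $\gamma$ or $-\gamma$ is nonnegative on all degrees of $S$.
\end{lemma}
\begin{proof}
The torus acts freely in codimension one. So if $\fp$ is a fixed prime of height two, then $\Lambda_{S_\fp}$ has rank one and $\fp$ has complexity $d-1$. Suppose that there are prime elements $a,b$ with $\gamma(\deg a)>0>\gamma(\deg b)$. Both lie in $\fp$. The degree zero part of $S_\fp$ is then a normal local domain with fraction field $k(X)$ and residue field of transcendence degree $d-1$, that is, a discrete valuation ring. It is contained in the valuation rings of the two distinct prime divisors defined by $a$ and $b$, which is absurd.
\end{proof}

\subsection{Passing to divisors}
The module $\Phi^e(S(G))$ has rank $q^d$. The next result says that it is free up to an error two orders of magnitude smaller.

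\begin{proposition}\label{prop.order}
For every effective class $D$, we have $\beta_1(\Phi^e(S(-E_0-D)))=O(q^{d-2})$.
\end{proposition}
\begin{proof}
Write $\approx$ for equality up to $O(q^{d-2})$, and let $G$ range over the classes with $-G$ big. We first claim that $\beta_i(\Phi^e((S/(f,f'))(G)))\approx0$ for coprime $f,f'$. This module is filtered by modules $\Phi^e((S/\fp)(G'))$, where $-G'$ is big and $\fp$ has height at least two. If $\fp$ has complexity at most $d-2$, we use Lemma \ref{lem.growth}. Otherwise $\fp$ contains a prime of height two and complexity at least $d-1$. By Lemma \ref{lem.fixed}, $V(\fp)$ is then fixed by a nonzero cocharacter $\gamma\geq0$. Since $\gamma(G')<0$, we get $\Phi^e((S/\fp)(G'))=0$ for $e\gg0$. This proves the claim.

Put $b(f,G)=\beta_2(\Phi^e((S/f)(G)))$. For $f'$ coprime to $f$, the claim gives
\[
b(f,G)\approx b(f,G-\deg f'),\qquad b(ff',G)\approx b(f,G)+b(f',G).
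\]
By the first relation, $b(f,G)$ does not depend on $G$, up to $\approx$. If $G$ is split, then
\begin{equation}\label{eq.shift}
b(f,G)=\beta_1(\Phi^e(S(G-\deg f))).
\end{equation}
Taking $G=-E_0$, we see that it depends only on $D=\deg f$, and we denote it by $b(D)$. By the second relation, $b(D+D')\approx b(D)+b(D')$ when $D'$ is very ample. Adding a sufficiently ample class extends this to all effective $D,D'$.

Now let $B=-K_X-E_0$. Using \eqref{eq.shift} for both $G=-E_0$ and $G=K_X$ gives $b(D+B)\approx b(D)$ whenever $D$ and $D+B$ are effective. By additivity, $b(jB)\approx0$ whenever $jB$ is effective. As $B$ is big, $jB-D$ is effective for $j\gg0$. Since $b\geq0$, we conclude that $b(D)\approx0$.
\end{proof}

\begin{corollary}\label{cor.inherit}
Let $S'$ be a germ of $S$, or an \'etale cover of one obtained by adjoining roots of units. Let $x$ be a generator of $S'$, and let $\fp\ni x$ be a prime with $S'_\fp$ regular. Then $R=S'_\fp/x$ has a split class $-E$ with $E$ big.
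\end{corollary}
\begin{proof}
After multiplying $x$ by a unit, its degree is effective. Put $M_e=\Phi^e(R(-E_0))$. By Proposition \ref{prop.order}, by \eqref{eq.nagata} over $S'$, and by localization, $\beta_1^R(M_e)=O(q^{d-2})$. By Kunz's theorem, $M_e$ is the cokernel of a matrix factorization of $x$ over $S'_\fp$. So it is the sum of a free $R$-module and a module with $\beta_1(M_e)$ generators. On the other hand, $M_e$ needs at least $q^{d-1}$ generators. Their degrees can be taken among those of a basis of $\Phi^e(S(-E_0))$, which are big classes in $\FS(X)$. Hence, for one of these classes $E$, some $c>0$, and infinitely many $e$, the module $R(-E)$ has multiplicity at least $cq^{d-1}$ in $M_e$. For fixed $e'$ we obtain
\[
cq^{d-1}\beta_1(\Phi^{e'}(R(-E)))\leq\beta_1(M_{e+e'})=O(q^{d-2}).
\]
So $-E$ is free. It is split because the torus acts freely in codimension one.
\end{proof}

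\section{On Hypersurfaces with a Split Class}\label{sec.hyp}

In this section, $(A,\fm)$ is a regular germ whose degrees generate $\Lambda$, and $R=A/g$ with $0\ne g\in\fm^2$. We assume the following condition, which holds for the regular germs in Corollary \ref{cor.inherit} by Lemma \ref{lem.fixed}.

\begin{itemize}
\item[(W)] Every nonzero cocharacter is nonzero on at least two weights of $A$. If it is nonzero on exactly two, then its two values have the same sign.
\end{itemize}

A class $G$ is \emph{negative} if $\gamma(G)<0$ for each nonzero cocharacter $\gamma$ that is nonnegative on the weights of $A$. Condition (W) and negativity pass to localizations, to slices, and to quotients by generators of degree zero. Descendants of negative classes are negative.

\begin{proposition}\label{prop.hyp}
Suppose that $\fm$ is the only singular prime of $R$ and that $R$ has a negative split class. Then some cocharacter $\gamma$ takes the value $1$ on all weights of $A$, and $g$ is a nondegenerate quadric in $2n$ variables. Modulo torsion, the weights are of one of the following types:
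\begin{itemize}
\item[(I)] $n=2$ and they are all equal.
\item[(II)] $n=3$ and they take two values, three times each.
\item[(III)] $n\in\{2,3\}$ and they are pairwise distinct.
\end{itemize}
In type \textup{(I)}, and whenever $n=3$, every descendant $G'$ of high level of a split class satisfies $\gamma(G')=1-n$. In particular, $0$ is not split in these cases.
\end{proposition}

The main step is a Hilbert series computation. As in the work of Han and Monsky \cite{HM}, we study multiplication by $g$ on $A/\fm^{[q]}$.

\begin{lemma}\label{lem.fourier}
Suppose that $\kappa=k$, that no weight is zero, that $R$ has an isolated singularity, and that $R$ has a negative split class. Then some cocharacter $\gamma$ is $1$ on all weights, and $g=\sum_{i=1}^nx_iy_i$ in suitable coordinates, with $n\geq2$. If $n\geq3$, then every split class $G$ satisfies $\gamma(G)=1-n$.
\end{lemma}
\begin{proof}
By (W), $\dim A\geq2$. If $\dim A=2$, then $\Lambda=\bZ$ and we may take the weights to be positive. For $G<0$ and $e\gg0$, $\Phi^e(R(G))$ is a module over the normalization of $R$, so it cannot be free and nonzero. Hence $\dim A\geq3$.

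\emph{Step 1: a normal form.} If $g$ contains a monomial $xy$ with $\deg x\neq\deg y$, a formal homogeneous change of coordinates splits it off. So we may write
\[
g=x_1y_1+\cdots+x_ny_n+g_0(z_1,\dots,z_r),
\]
where $g_0$ has no such monomial. Since the singularity is isolated, for each variable $z$ of $g_0$ there is a monomial $z^a$ or $z^az'$ in $g_0$.

We claim that each $\deg z_j$ is a positive multiple of $\delta=\deg g$. Otherwise, some cocharacter $\lambda$ has $\lambda(\delta)\geq0$ while its least value $\mu$ on the $z_j$ is negative. The monomial attached to a variable of value $\mu$ shows that the largest value is at least $\lambda(\delta)-\mu$. The monomial attached to a variable $z$ of largest value is then $zz'$ with $\lambda(z')=\mu$, which was excluded.

Therefore the grading is induced by a surjection $\bZ^{n+1}\to\Lambda$, where
\[
\deg x_i=e_i,\qquad \deg y_i=be_0-e_i,\qquad \deg z_j=a_je_0,\qquad \deg g=be_0.
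\]
Here $0<a_j<b$ and $\gcd(a_1,\dots,a_r)=1$, and we take $b=1$ if $r=0$. Let $L$ be the kernel of this surjection. By (W), a general $u=(u_0,\dots,u_n)\in L$ has $u_1\cdots u_n\ne0$.

\emph{Step 2: an identity.} Let $G$ be split and put $\bar A=A/\fm^{[q]}$. The module $\Phi^e(R(G))$ is the cokernel of the matrix factorization given by $g$ and $g^{q-1}$. Its freeness says that the complexes
\[
\cdots\to\bar A_{\theta-be_0}\xrightarrow{\,g\,}\bar A_\theta\xrightarrow{g^{q-1}}\bar A_{\theta+(q-1)be_0}\xrightarrow{\,g\,}\bar A_{\theta+qbe_0}\to\cdots
\]
are exact for all $\theta\in\bZ^{n+1}$ lying over $G+q\Lambda$. This depends only on $g$ modulo $\fm^{[q]}$, which justifies the use of formal coordinates. For $0\leq\theta_1,\dots,\theta_n<q$, we have
\[
\sum_t\dim\bar A_{(t,\theta_1,\dots,\theta_n)}s^t=\prod_i\frac{1-s^{b(q-\theta_i)}}{1-s^b}\prod_j\frac{1-s^{qa_j}}{1-s^{a_j}}.
\]
Multiply this by $1-s^b$ and reduce modulo $s^{qb}-1$. Taking Euler characteristics, we see that the coefficient of $s^t$ vanishes for all $t\equiv\theta_0 \pmod q$. With $\zeta=\exp(2\pi\sqrt{-1}/b)$, it follows that
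\begin{equation}\label{eq.sum}
\sum_{s^q=\zeta,\ s^b\ne1}s^{-\theta_0}h(s)\prod_{i=1}^n(1-s^{-b\theta_i})=0,\qquad h(s)=\frac{(1-s^b)^{1-n}}{\prod_j(1-s^{a_j})}.
\end{equation}
By periodicity, this holds for every $\theta$ over $G$.

The function $h$ has a pole of order $N=n+r-1\geq1$ at $s=1$, and its other poles have smaller order. For $n\geq1$, this follows from our normalization of $b$ and the $a_j$. For $n=0$, one also uses that no variable divides $g$. Put $\epsilon=\exp(2\pi\sqrt{-1}/qb)$. The sum runs over the points $s=\epsilon^t$ with $t\equiv1\pmod b$, and $h(\epsilon^t)\sim c\,q^Nt^{-N}$ for fixed $t\neq0$ and a constant $c\ne0$.

\emph{Step 3: the leading term.} Suppose that $n=0$. Then $N\geq2$ and $b\geq 2$. Dividing \eqref{eq.sum} by $q^N$ and letting $e\to\infty$ gives $\sum_{t\equiv1\,(b)}t^{-N}=0$. This forces $b=2$ and $N$ odd, so $r$ is even.

Suppose that $n\geq1$. Fix $\theta$ over $G$ and a general $u\in L$. For $I\subset\{1,\dots,n\}$, put $u_I=u_0+b\sum_{i\in I}u_i$, and define $\theta_I$ in the same way. Let
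\[
f(T)=\sum_I(-1)^{|I|}T^{u_I}=T^{u_0}\prod_i(1-T^{bu_i})=\sum_\ell f_\ell T^\ell.
\]
Fix $\ell\ne0$. Apply \eqref{eq.sum} to $\theta+ju$, multiply by $\epsilon^{j\ell}$, and sum over $j\in\bZ/qb$. For $e\gg0$ we get
\[
\sum_{I}\ \sum_{\substack{t\in\bZ/qb,\ t\equiv1\,(b)\\ tu_I\equiv\ell\ (qb)}}(-1)^{|I|}\epsilon^{-t\theta_I}h(\epsilon^t)=0.
\]
The number of terms is bounded independently of $e$. In each of them, $\epsilon^t=\eta\exp(2\pi\sqrt{-1}\ell/qbu_I)$ with $\eta^{u_I}=1$. The terms with $\eta\neq1$ are $O(q^{N-1})$, and they are even $O(1)$ if $r=0$. The terms with $\eta=1$ are those with $tu_I=\ell$ in $\bZ$. Hence
\[
\sum_{t\mid\ell,\ t\equiv1\,(b)}t^{-N}f_{\ell/t}=0\qquad\text{for all }\ell\ne0.
\]
Since $f\neq0$ and $f(1)=0$, there is an $\ell\ne0$ of least absolute value with $f_\ell\ne0$. This rules out $b\geq3$. For $b\leq2$, induction on $|\ell|$ shows that $f(T)+(-1)^Nf(T^{-1})$ is constant, hence zero. But $f(T^{-1})=(-1)^nT^{-2u_0-b(u_1+\cdots+u_n)}f(T)$. So $2u_0+b(u_1+\cdots+u_n)=0$, and $r$ is even.

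In all cases, $\theta\mapsto2\theta_0/b+\theta_1+\cdots+\theta_n$ vanishes on $L$ and defines the required $\gamma$. Moreover, $g_0$ is a nondegenerate quadric in an even number of variables. Absorbing it, we may assume from now on that $r=0$ and $b=1$.

\emph{Step 4: the next term.} Let $n\geq3$ and keep the minimal $\ell$ from Step 3. We have $u_{I^c}=-u_I$ and $\theta_I+\theta_{I^c}=\gamma(G)$. Pairing the term $(t,I)$ with $(-t,I^c)$ gives
\[
\sum_{t>0,\ t\mid\ell}(1-\epsilon^t)^{1-n}\big(1-\epsilon^{t(\gamma(G)+n-1)}\big)\sum_{u_I=\ell/t}(-1)^{|I|}\epsilon^{-t\theta_I}=O(1).
\]
The inner sum tends to $f_{\ell/t}$, which is nonzero only for $t=1$. Dividing by $q^{n-2}$ yields $\gamma(G)+n-1=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.hyp}]
Spread out, and let $Z$ be the component of the singular locus defined by $\fm$. At a very general closed point of $Z$, the given class is still split and the cocharacters are the same. Take a slice there. Then repeat the following operations for as long as possible:
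\begin{enumerate}
\item Divide by a generator of degree zero that does not divide $g$.
\item Pass to a slice at the general point of an invariant curve in the singular locus.
\end{enumerate}
Each operation lowers the dimension and keeps a negative split class, by Lemmas \ref{lem.slice} and \ref{lem.cut}. Suppose that a coordinate $t$ of degree zero remains at the end. Then it is the only one, and it divides $g$. The singular set $V(t,g/t)$ contains no invariant curve, so at most two variables remain. By (W), the ring is $k[t]/(t^j)$ with trivial grading and $j\geq2$, which has no split class. So no weight is zero, the singularity is isolated, and Lemma \ref{lem.fourier} applies.

Thus, at some point of the original hypersurface, a cocharacter $\gamma$ of $A$ has weight $1$ on $2n$ coordinates and weight $0$ on the others, and $g$ has $\gamma$-degree $2$. The fixed locus of $\gamma$ in the smooth ambient germ is irreducible and contains $Z$, and $g$ is singular along it. So it equals $Z$. This means that operation (b) was never used, and the first assertion follows. For the rest, we may assume that we are in the setting of Lemma \ref{lem.fourier}.

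Write the weights as $\delta/2\pm v_i$, so that the $v_i$ span $\gamma^\perp$. By (W), each $v_i$ lies in the span of the others.

Let $n\geq3$ and let $G$ be split. By Lemma \ref{lem.fourier}, all generators of $\Phi^e(R(G))$ have $\gamma$-degree $n-1$. This module is nonzero in degree $D$ whenever $D$ is interior to the cone of weights and $e\gg0$. So $\gamma(D)\geq n-1$ for such $D$. Taking $D=\delta$ gives $n=3$, and no weight is interior. Hence $\gamma^\perp\ne0$. If it has rank one, we are in type (II). Otherwise the $v_i$ are pairwise independent, and we are in type (III).

Let $n=2$. Then $R=k[a_ib_j]\subset k[a_1,a_2,b_1,b_2]$. The module $\Phi^e(R(G))$ has one summand for each exponent vector $(\alpha;\beta)$ of degree $G$, taken modulo $q$. This summand is the module of covariants of weight
\[
\lfloor\alpha_1/q\rfloor+\lfloor\alpha_2/q\rfloor-\lfloor\beta_1/q\rfloor-\lfloor\beta_2/q\rfloor,
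\]
which is free only if this weight is zero. If $v_1=v_2=0$, we are in type (I). Then $\lfloor t/q\rfloor+\lfloor(\gamma(G)-t)/q\rfloor$ must be independent of $t$ for every $q$, so $\gamma(G)=-1$. If $v_1=\pm v_2\ne0$, we may assume that the grading is by $\alpha$. A negative class has $\alpha_1,\alpha_2<0$, and $\beta_1=\lfloor q/2\rfloor$ gives weight $-1$ for $e\gg0$. So this case does not occur. What remains is type (III).
\end{proof}

\section{On the Regularity of the Cox Ring}\label{sec.reg}

In this section, we prove Theorem A.

\begin{theorem}\label{thm.toric}
The Cox ring of $X$ is a polynomial ring. Hence $X$ is toric.
\end{theorem}

It suffices to show that the Cox ring is regular. Suppose that it is not, and let $\Sigma$ be a component of its singular locus. From now on, $(S,\fm)$ denotes the germ at the generic point of $\Sigma$. It is factorial, and all its proper localizations are regular.

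\subsection{Singular pairs}
A \emph{singular pair} $(x,Z)$ consists of a generator $x$ of $S$ and a component $Z\ne\Sigma$ of the singular locus of $V(x)$. By Corollary \ref{cor.inherit}, Proposition \ref{prop.hyp} applies at the generic point of $Z$. So the pair has a type, $Z$ has codimension $2n$, and $Z$ is the fixed locus of a cocharacter $\gamma$ that is nonnegative on $S$.

Write $S[j]$ for the part of $S$ of $\gamma$-degree $j$, and put $V=S[1]$ and $s=\dim S[0]$. Then $Z=\Spec S[0]$ is factorial and is regular away from $\Sigma$. Over $Z\setminus\Sigma$, the module $V$ is locally free of rank $2n$ and $S=\Sym V$. Moreover, $x\in S[2]$.

\begin{lemma}\label{lem.exist}
There is a singular pair.
\end{lemma}
\begin{proof}
Let $S'$ be the germ at a general closed point of $\Sigma$. The group $\Lambda_{S'}$ is infinite, since otherwise $F_*S'$ would be free by Lemma \ref{lem.slice}, contradicting Kunz's theorem. Adjoin roots of units to remove the torsion of $\Lambda_{S'}$ that is prime to $p$. By Lemma \ref{lem.line}, the resulting \'etale cover $R$ has an invariant curve $R/I=\kappa[y]$. This curve is not contained in $\Sigma$, because all cocharacters fix $\Sigma$.

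Thus $I/I^{(2)}$ is a torsion-free $\kappa[y]$-module of rank $\dim R-1$. Since $R$ is singular, $I$ contains at least $\dim R$ elements that are independent modulo the square of the maximal ideal. Their relations in $I/I^{(2)}$ form a nonzero direct summand of a free $\kappa[y]$-module. So $I^{(2)}$ contains a generator of $R$, whose divisor is singular along the curve.

By Corollary \ref{cor.inherit} and Proposition \ref{prop.hyp}, there is a cocharacter $\gamma\geq0$ whose fixed locus meets the regular locus and has normal weights $1$ there, while $R$ has a generator of $\gamma$-degree $2$. The same is then true of $S'$. It is true of $S$ as well, because the conormal sheaf of $\Sigma$ is locally free at a general point. Such a generator is singular along the fixed locus of $\gamma$.
\end{proof}

\begin{lemma}\label{lem.rigid}
Let $(x,Z)$ be a singular pair that has type \textup{(I)} or has $n=3$. Then $S[0]=\kappa[y_0,\dots,y_{s-1}]$, where the degrees of the $y_i$ are independent in $\Lambda_S$. Moreover, $x$ is \emph{rigid}, meaning that $S_{N\deg x}=\kappa_0x^N$ for all $N$.
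\end{lemma}
\begin{proof}
Let $K$ be the field of degree zero fractions of $S[0]$. Let $U\subset S[0]$ be the set of elements all of whose prime factors induce nontrivial valuations on $K$, and let $\Lambda_U$ be the group generated by their degrees. Every nonzero element of $S$ with degree in $\Lambda_U$ lies in $U$, and the degree zero part of $U^{-1}S$ is $K$. Put $w=\deg x$. We claim that
\begin{equation}\label{eq.rigid}
(U^{-1}S)_{Nw}=Kx^N\quad\text{for all }N.
\end{equation}

Suppose that $h\in(U^{-1}S)_{Nw}\setminus Kx^N$, and choose $c\in U$ with $ch\in S$. Let $B=\bigoplus_{D\in\Lambda_U}S_D$, graded by $\Lambda_U$, and let $t=\operatorname{trdeg}K$. Then $\Phi^eB$ has rank $q^t$, while $\Phi^e(B/c)$ has $O(q^{t-1})$ generators by Lemma \ref{lem.growth}. So, for some $e_0$, a multiple $\sigma$ of $c$ of degree $q_0E$, with $E\in\Lambda_U$, is a minimal generator of $\Phi^{e_0}B$. Since $U$ is closed under taking factors, $\sigma$ is part of a basis of $\Phi^{e_0}S$. In particular, $-E$ is split.

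The function $h/x^N$ is transcendental over $K$, so it is not in $K\cdot\operatorname{Frac}(S)^{q_1}$ for some $q_1$. Choose a homogeneous endomorphism $\partial$ of $\operatorname{Frac}(S)$ that is linear over this subfield, with $\partial x^N=0$ and $\partial h\ne0$. After scaling, $\partial S\subset S$ and $\partial h\in S$. Let $q=q_0q'$ with $q'\gg0$, and let $u=h\sigma^{q'}\in S_{qE+Nw}$. Since $S_{qE}\subset K\sigma^{q'}$, we have
\[
\partial(u-bx^N)=\sigma^{q'}\partial h\quad\text{for all }b\in S_{qE}.
\]
Composing $\partial$ with maps $F^{e'}_*S\to S$ and $F^{e_0}_*S\to S$ that send $\partial h$ and $\sigma$ to $1$, we find that $u-bx^N\notin I_e$. By Lemmas \ref{lem.pair} and \ref{lem.cut}, $-E$ is free for $S/x$. At the generic point of $Z$, the class $E$ is the degree of a unit. So $0$ is split there, contradicting Proposition \ref{prop.hyp}. This proves \eqref{eq.rigid}.

If $U$ contained a non-unit, then $U^{-1}S$ would be regular with degree zero part a field. It would thus be a polynomial ring over a graded field. By \eqref{eq.rigid}, the prime element $x$ would be a variable, although $V(x)$ is singular along $Z$. So $U$ consists of units. Then the prime elements of $S[0]$ have independent degrees in $\Lambda_S$, and the lemma follows.
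\end{proof}

\begin{lemma}\label{lem.s1}
A singular pair $(x,Z)$ with $\dim Z$ maximal has $s\geq2$.
\end{lemma}
\begin{proof}
Suppose that $s=1$. The maximal ideal of $S[0]$ is generated by a prime element $y$, and the $S[j]$ are free over $S[0]$. A minimal system of generators of $S$ consists of $y$, a basis of $V$, and elements of $\gamma$-degree at least $2$. By maximality, each of the latter forms a singular pair with $Z$, so it is a nondegenerate quadric in the basis of $V$. Comparing discriminants, we see that they all have the same degree modulo $\deg y$ and torsion.

We claim that there is only one of them. If there were two, then one of them would not be rigid. By Lemma \ref{lem.rigid}, the pair would have type (III) with $n=2$. But then the part of $S[2]$ in the relevant degrees is free of rank two over $S[0]$. It contains a product of two basis elements of $V$, which is not divisible by $y$. So it contributes at most one generator.

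Hence $S$ is itself a hypersurface. Its ambient germ satisfies (W) by Lemma \ref{lem.fixed}, and both $0$ and the negative class $-E_0$ are split. By Proposition \ref{prop.hyp}, it has type (III) with $n=2$. So $S=\kappa[x_1,y_1,x_2,y_2]/(x_1y_1+x_2y_2)$, which is not factorial.
\end{proof}

\begin{lemma}\label{lem.sym}
Let $(x,Z)$ be a singular pair with $s\geq2$. Then $V$ is reflexive. It is not a direct sum of a free module and at most $s-2$ modules with a single relation each. In particular, $V$ is not free and the pair is not of type \textup{(III)}.
\end{lemma}
\begin{proof}
No prime element divides all of $\fm\cap S[0]$. So $S$ is the ring of sections of $\Sym V$ over $Z\setminus\Sigma$, and $V$ is reflexive. If $V$ had the stated form, then $\Sym V$ would be a complete intersection whose fiber over $\Sigma$ has codimension at least two. Thus $S=\Sym V$, and $x\in S[2]$ would not be a generator. In type (III), the grading decomposes $V$ into reflexive modules of rank one, which are free as $S[0]$ is factorial.
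\end{proof}

\subsection{Ruling out the remaining quadrics}

\begin{lemma}\label{lem.nondeg}
Let $(x,Z)$ be of type \textup{(I)} with $s\geq2$. Then the quadric $x\in\Sym^2V$ is nondegenerate at every point of $Z\setminus\Sigma$.
\end{lemma}
\begin{proof}
Otherwise its discriminant vanishes along a divisor $y=0$ of $Z$. Take a slice at a very general point of this divisor, and divide by the coordinates of degree zero. We get $R=k[y,z_1,\dots,z_4]/(x)$, graded by $\bZ^2$ with $\deg z_i=(1,d_i)$ and $\deg y=(0,t)$ for some $t>0$. The discriminant of $x$ is a positive power of $y$, up to a scalar. The ring $R$ has a negative split class, and by Proposition \ref{prop.hyp} it has a split class $G$ with $\gamma(G)=-1$. By the same proposition, its singular components are nondegenerate quadrics of codimension four.

Suppose that $x=z_1z_2+yr$, with $z_1,z_2$ any linear forms. Then $V(z_1,z_2,y,r)$ is singular. It follows that $r\equiv z_3z_4$ modulo $(z_1,z_2,y)$, with $z_1,\dots,z_4$ independent. The cocharacters of the two components $V(z_1,z_2,y,z_3)$ and $V(z_1,z_2,y,z_4)$ differ only on $z_3$ and $z_4$, with opposite signs. This violates (W).

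So $x$ is irreducible modulo $y$. We may assume that $x\equiv z_1z_2+z_3^2$ and $(d_1,d_2,d_3)=(-a,a,0)$ with $a\geq0$. The discriminant has degree $(0,-2d_4)$, so $d_4<0$, and then $a\geq1$ by (W). For $-a<j<a+t$ and $e\gg0$, there is a monomial of degree $q(1,j)+G$ in which the exponent of $y$ is less than $q$. It has degree $q-1$ in the $z_i$, and $R/y$ is a domain, so it is not in $\fm^{[q]}$. Taking $j=0$ and $j=t$ shows that $-\deg z_3$ and $-\deg z_3-\deg y$ are descendants of $G$.

By Lemma \ref{lem.cut}, $-\deg z_3$ is split for $R/y=k[z_1,\dots,z_4]/(z_1z_2+z_3^2)$, graded by the lattice that its degrees generate. Along the $z_4$-axis, this class is negative and (W) holds. But the singularity there is a quadric in three variables, contradicting Proposition \ref{prop.hyp}.
\end{proof}

Fix a singular pair $(x,Z)$ with $\dim Z$ maximal. By Lemmas \ref{lem.s1} and \ref{lem.sym}, it has type (I) or (II), and $s\geq2$. Write $S[0]=\kappa[y_0,\dots,y_{s-1}]$ as in Lemma \ref{lem.rigid}, and call the $y_0$-axis of $Z$ simply \emph{the axis}. Along it, $S$ is a polynomial ring in $y_1,\dots,y_{s-1}$ and a local basis of $V$.

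Suppose that a direct summand of $V$ needs $c$ more generators than its rank. Its restriction to the axis is free over $\kappa[y_0]$ modulo torsion. So it contains $c$ generators of $S$, independent modulo $\fm^2$, that vanish on the axis as sections of $V$. The divisor of such a generator $z$ is singular along the zero locus of $z$ in $Z$. Hence $z$ belongs to a singular pair $(z,Z')$ with $Z'$ containing the axis. We denote its cocharacter by $\gamma'$. Note that the summand has a single relation if $c=1$.

\begin{lemma}\label{lem.I}
The pair $(x,Z)$ is not of type \textup{(I)}.
\end{lemma}
\begin{proof}
Suppose that it is. Since $V$ is reflexive and not free, $s\geq3$ and there is a pair $(z,Z')$ as above. This pair is not of type (II), because $\dim S-\operatorname{rank}\Lambda_S$ equals $3$ in type (I) and $4$ in type (II), by Lemma \ref{lem.rigid}. If it had type (III), then Lemma \ref{lem.sym} would force $Z'$ to be the axis, of codimension six, so that $s=3$. But the quadratic part of $z$ along the axis is bilinear in $V$ and $y_1,y_2$, so it has rank at most four. Hence $(z,Z')$ has type (I).

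By Lemma \ref{lem.nondeg}, the quadratic part of $z$ along the axis is nondegenerate in the four coordinates of $\gamma'$-degree one. As it is bilinear, two of these belong to $V$, and the other two are, say, $y_1$ and $y_2$.

Let $s=3$. The values of $\gamma'$ on $y_0,y_1,y_2$ determine it up to a multiple of $\gamma$, and its weights on $V$ are $0,0,1,1$. So $\gamma'$ does not depend on $z$. Two independent generators vanishing on the axis would then be nondegenerate quadrics in the same four coordinates. They would have the same degree modulo $\deg y_0$ and torsion, so one of them would not be rigid. Hence $V$ has a single relation, contradicting Lemma \ref{lem.sym}.

Let $s\geq4$, and put $L=V(y_1,y_2)\subset Z\cap Z'$. Let $V^j$ be the part of $V$ of $\gamma'$-degree $j$. Over $L\setminus\Sigma$, the modules $V^0$ and $W=V^1/(y_1,y_2)V^0$ are vector bundles of rank two. The elements $z$ and $x$ have $\gamma'$-degrees $2$ and $1$. By Lemma \ref{lem.nondeg}, we have $z\equiv\bar a_1y_1+\bar a_2y_2$ for a global basis $\bar a_1,\bar a_2$ of $W$. Likewise, $x\equiv\bar a_1c_1+\bar a_2c_2$ for a global basis $c_1,c_2$ of $V^0$.

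For local lifts $a_i\in V^1$ of $\bar a_i$, consider the pair
\[
(z-a_1y_1-a_2y_2,\ x-a_1c_1-a_2c_2)
\]
of forms in $y_1,y_2,c_1,c_2$. Changing the lifts by bilinear forms $\alpha_1,\alpha_2$ changes this pair by $(\alpha_1y_1+\alpha_2y_2,\ \alpha_1c_1+\alpha_2c_2)$. This is an injective linear map of $(\alpha_1,\alpha_2)$, defined over $k$. Fix a complement of its image. There are unique lifts for which the pair lies in the complement, and so they glue. Then $a_1,a_2,c_1,c_2$ is a basis of $V$ outside the $(y_1,y_2)$-plane, which has codimension $s-2\geq2$. Thus $V$ is free, contradicting Lemma \ref{lem.sym}.
\end{proof}

\begin{lemma}\label{lem.II}
The pair $(x,Z)$ is not of type \textup{(II)}.
\end{lemma}
\begin{proof}
Suppose that it is. By maximality and Lemma \ref{lem.sym}, every singular pair has type (II). The grading gives $V=V'\oplus V''$ with summands of rank three. By Lemma \ref{lem.sym} and symmetry, it suffices to show that if $V'$ is not free, then $s=4$ and $V'$ has a single relation.

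Let $z\in V'$ be a generator vanishing on the axis. Let $L$ be a component of its zero locus in $Z$ that contains the axis, and choose $Z'\supset L$. Let $z_1,z_2,z_3$ be a basis of $V'$ along the axis. The six coordinates of $\gamma'$-degree one all occur in $z$, so they are among the $z_i$ and the $y_j$. Since $L$ has codimension at most three in $Z$, they are $z_1,z_2,z_3$ and, say, $y_1,y_2,y_3$. Thus $s\geq4$, $L=V(y_1,y_2,y_3)$, and $z$ is a nondegenerate bilinear form in these coordinates. After reordering, $\deg z_i\equiv\deg z-\deg y_i$ modulo the degrees of the functions on $L$.

Over $L\setminus\Sigma$, the part of $V'$ in each of these three classes of degrees is therefore a line bundle. These line bundles are trivial, and they provide a basis of $V'$ outside a subset of codimension $s-3$. As $V'$ is not free, $s=4$. Then any two generators in $V'$ vanishing on the axis have the same degree modulo $\deg y_0$ and torsion. By rigidity, they are dependent modulo $\fm^2$. So $V'$ has a single relation.
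\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.toric}]
Lemmas \ref{lem.I} and \ref{lem.II} show that there is no singular pair, contradicting Lemma \ref{lem.exist}. So the Cox ring is regular, hence a polynomial ring on homogeneous variables. Therefore $X$ is toric, as in \cite[\S2]{Ach15}.
\end{proof}

\section{The Albanese Morphism and the Main Theorem}\label{sec.alb}

Let now $X$ be any smooth projective variety satisfying \eqref{star}, with Albanese morphism $a\colon X\to A$. Since $X$ is $F$-split, $A$ is ordinary \cite[Theorem 1.2]{Eji}. So $F^e_*\sO_A$ is the direct sum of the $q$-torsion elements of $\Pic^0A$ \cite[\S4]{ST}. Let $f_e\colon X\to X\times_{A,F^e}A$ be the relative Frobenius, and let $\pi$ be the projection of its target to $X$.

\subsection{The fibers}

\begin{lemma}\label{lem.rel}
If $F^e_*L$ splits for a line bundle $L$, then $f_{e*}L\simeq\pi^*V_L$ for a direct summand $V_L$ of $F^e_*L$. The morphism $a$ is smooth, and its geometric generic fiber $Y$ is a toric variety.
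\end{lemma}
\begin{proof}
Each summand $M$ of $a^*F^e_*\sO_A$ acts on $F^e_*L$ by an isomorphism $M\otimes F^e_*L\to F^e_*L$. In this way, $(\Pic^0A)[q]$ permutes the isomorphism classes of summands freely. Let $V_L$ be the sum of one isotypic part from each orbit. Then $V_L\otimes a^*F^e_*\sO_A\to F^e_*L$ is an isomorphism by Krull--Schmidt, which is the first assertion.

In particular, $f_1$ is flat, so $a$ is smooth by the Radu--Andr\'e theorem \cite{Rad,Andr}. Its Stein factorization is an \'etale cover of $A$, hence trivial. The fiber $Y$ satisfies \eqref{star}, with summands restricted from $X$. These summands include all $p$-power torsion points of the ordinary abelian variety $(\Pic^0Y)_{\mathrm{red}}$. Since the image of $\Pic X$ in $\Pic Y$ is finitely generated, $Y$ has trivial Albanese variety. So $Y$ is toric by Theorem \ref{thm.toric}.
\end{proof}

If $n=\dim Y$ is zero, then $X=A$. So assume that $n>0$. Let $P_i$ be the invariant prime divisors of $Y$, let $u_i$ be the primitive generators of their rays, and let $M$ be the character lattice. By \cite{Tho},
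\[
F^e_*\sO_Y\Big(\sum g_iP_i\Big)\simeq\bigoplus_{\theta\in M/qM}\sO_Y(D_{g,\theta}),\qquad D_{g,\theta}=\sum_i\Big\lfloor\frac{g_i+\langle\theta,u_i\rangle}{q}\Big\rfloor P_i.
\]
Let $\sF\subset\Pic Y$ be the finite set of classes of summands of the $F^e_*\sO_Y$. Choose $\theta_i\in M$ with $\langle\theta_i,u_i\rangle=1$. For $e\gg0$ and general $\theta\in u_i^\perp$, we have $P_i=D_{0,\theta}-D_{0,\theta-\theta_i}$. So the class of each $P_i$ is a difference of two elements of $\sF$.

\begin{lemma}\label{lem.linear}
There is a section $\Pic Y\to\Pic X$ of the restriction map whose image contains all summands of all the $F^e_*\sO_X$, up to twists by $\Pic^0A$.
\end{lemma}
\begin{proof}
Suppose that $L$ and $L\otimes a^*N$ are such summands. Then $V_L\otimes a^*F^e_*N$ splits for all $e$, and so does $F^e_*N$. A line bundle summand $N'$ of the latter gives nonzero maps $N'^{q}\to N\to N'^{q}$. So $N$ is divisible by every $q$, that is, $N\in\Pic^0A$. Thus each $L\in\sF$ lifts to a well-defined numerical class $\lambda(L)$ on $X$. It suffices to show that $\lambda$ extends to a linear map on $\Pic Y$.

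Extend $\lambda$ by zero outside $\sF$, and put $c_q(g)=\sum_\theta\lambda(D_{g,\theta})$. By Riemann--Roch, $c_1(V_L)-c_1(V_{\sO_X})\equiv q^{n-1}L$. So, if $\sum g_iP_i$ has class $L\in\sF$, then
\[
c_q(g)-c_q(0)=q^{n-1}\lambda(L).
\]
Lowering $g_i$ by one changes $D_{g,\theta}$ only when $q$ divides $g_i+\langle\theta,u_i\rangle$. Suppose that $g_i+g_j\geq0$ if there is an index $j$ with $u_j=-u_i$. Then $D_{g,\theta}=D_{0,\theta+g_i\theta_i}$ for all but $O(q^{n-2})$ of these $\theta$. Hence
\[
c_q(g)-c_q(g-e_i)=c_q(0)-c_q(-e_i)+O(q^{n-2}).
\]
Any representative $g$ of a class $L\in\sF$ has $g_i+g_j\geq-1$ for opposite rays. So this formula applies at each step of a descent from a common upper bound to $g$ and to $0$. Along a subsequence, $q^{1-n}(c_q(0)-c_q(-e_i))$ converges to some $\lambda_i$, and we get $\lambda(L)=\sum g_i\lambda_i$. The case $L=0$ shows that $P_i\mapsto\lambda_i$ is well defined on $\Pic Y$.
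\end{proof}

\subsection{Global coordinates}
We identify $\Pic Y$ with its image under this section. Call a bundle on $A$ \emph{flat} if it is a direct sum of elements of $\Pic^0A$. For $L\in\sF$, Lemmas \ref{lem.rel} and \ref{lem.linear} give
\[
f_{e*}\sO_X(L)\simeq\bigoplus_{L'\in\sF}\pi^*\sO_X(L')\otimes W_{L,L'}
\]
with $W_{L,L'}$ flat. Put $\sS_D=a_*\sO_X(D)$ for $D\in\Pic Y$. These sheaves are reflexive, and their generic stalks form the Cox ring of the generic fiber $X_\eta$, which is a polynomial ring.

\begin{lemma}\label{lem.coord}
There are $N_i\in\Pic^0A$ and sections $x_i\in H^0(X,\sO_X(P_i)\otimes a^*N_i)$ that restrict to a system of variables of the Cox ring of $X_\eta$.
\end{lemma}
\begin{proof}
Let $D=L_1-L$ with $L,L_1\in\sF$. Pushing forward the multiplication map $a^*\sS_D\otimes\sO_X(L)\to\sO_X(L_1)$ by $f_e$ gives components
\begin{equation}\label{eq.comp}
\sS_D\otimes W_{L,L'}\to F^{e*}\sS_{L''-L'}\otimes W_{L_1,L''}.
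\end{equation}
For $L''=L'$, these describe multiplication modulo the $q$-th powers of the variables. So, for $e\gg0$, they embed $\sS_D$ into a flat bundle. Fix a polarization of $A$. Then $\mu_{\max}(\sS_D)\leq0$, and the maximal subsheaf $\sS_D^0$ of slope zero is flat, being a reflexive subsheaf of slope zero of a flat bundle.

On an abelian variety, Frobenius pullback preserves semistability \cite[Theorem 2.1]{MR}. Hence $\mu_{\max}(F^{e*}(\sS_{L''-L'}/\sS^0_{L''-L'}))\to-\infty$, while the source of \eqref{eq.comp} has minimal slope independent of $e$. So, for $e\gg0$, the map \eqref{eq.comp} lands in $F^{e*}\sS^0_{L''-L'}\otimes W_{L_1,L''}$.

Work in the Cox ring of the Frobenius twist of $X_\eta$. Let $J$ be the ideal generated by the $F^{e*}\sS^0_{L''-L'}$ with $L''\ne L'$. Take $D=P_i$, and consider multiplication by the $i$-th variable. Its matrix is constant modulo $J$, so its cokernel becomes free modulo $J$. In the monomial bases, this cokernel is a nonzero direct sum of copies of the quotient by the $i$-th variable. So that variable lies in $J$. Thus the flat bundles $\sS^0_{L''-L'}$ generate the ideal of all the variables, and we can choose the $x_i$ among their line bundle summands.
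\end{proof}

We can now answer Question \ref{q.main}.

\begin{theorem}[Main Theorem]\label{thm.main}
A smooth projective variety $X$ satisfies \eqref{star} if and only if it is an equivariant compactification of an ordinary semiabelian variety. In that case, its Albanese morphism is a Zariski locally trivial bundle with toric fibers.
\end{theorem}
\begin{proof}
The ``if'' part was explained in the Introduction. For the converse, keep the notation above. The homomorphism $M\to\Pic^0A$ given by $\theta\mapsto\bigotimes N_i^{\langle\theta,u_i\rangle}$ defines an extension $H$ of $A$ by a torus. It is an ordinary semiabelian variety. Let $X'\to A$ be the associated bundle whose fiber is the toric variety with the fan of $Y$. It is an equivariant compactification of $H$. The sections $x_i$ define a birational map $X\dashrightarrow X'$ over $A$, which is an isomorphism on generic fibers.

The monomials in the $x_i$ with exponents less than $q$ and degree in $q\Pic Y$ define a map from a direct sum of line bundles to $f_{e*}\sO_X$. This map is an isomorphism over $\eta$, and its source and target have numerically equal determinants by Lemma \ref{lem.linear}. So it is an isomorphism. Hence, on every fiber of $a$, the characters in a basis of $M$ restrict to a $p$-basis of the function field. They are therefore algebraically independent, and every fiber of $X$ dominates the corresponding fiber of $X'$.

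Since all fibers are irreducible, $X\dashrightarrow X'$ is an isomorphism in codimension one. An $a$-ample divisor on $X$ corresponds to a divisor on $X'$ that is ample on the generic fiber, and so on every fiber. It follows that $X\simeq X'$.
\end{proof}

\subsection{Further problems}
Achinger also asked about the varieties for which only $F_*\sO_X$ is assumed to split. Our arguments let $e$ tend to infinity and do not address this. In view of \cite{ES} and \cite{Ach12}, the following seems a natural next step.

\begin{question}
Is there an integer $e_0$, independent of $X$ and $p$, such that the splitting of $F^{e_0}_*\sO_X$ implies \eqref{star}? Can one take $e_0=2$?
\end{question}

\begin{thebibliography}{CR\"O25}

\bibitem[AE05]{AE} I.~M. Aberbach and F.~Enescu, \emph{The structure of $F$-pure rings}, Math. Z. \textbf{250} (2005).

\bibitem[Ach12]{Ach12} P.~Achinger, \emph{Frobenius push-forwards on quadrics}, Comm. Algebra \textbf{40} (2012).

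\bibitem[Ach15]{Ach15} P.~Achinger, \emph{A characterization of toric varieties in characteristic $p$}, Int. Math. Res. Not. (2015), arXiv:1303.5905.

\bibitem[And80]{Ande} H.~H. Andersen, \emph{The Frobenius morphism on the cohomology of homogeneous vector bundles on $G/B$}, Ann. of Math. \textbf{112} (1980).

\bibitem[And93]{Andr} M.~Andr\'e, \emph{Homomorphismes r\'eguliers en caract\'eristique $p$}, C. R. Acad. Sci. Paris \textbf{316} (1993).

\bibitem[Avr98]{Avr} L.~L. Avramov, \emph{Infinite free resolutions}, in Six lectures on commutative algebra, Progr. Math. \textbf{166}, Birkh\"auser, 1998.

\bibitem[B\o g98]{Bog} R.~B\o gvad, \emph{Splitting of the direct image of sheaves under the Frobenius}, Proc. Amer. Math. Soc. \textbf{126} (1998).

\bibitem[CR\"O25]{CRO} J.~Carvajal-Rojas and E.~A. \"Ozavc\i, \emph{The geometry of Frobenius on toric varieties}, arXiv:2506.02994.

\bibitem[CL12]{CL} P.~Cascini and V.~Lazi\'c, \emph{New outlook on the minimal model program, I}, Duke Math. J. \textbf{161} (2012).

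\bibitem[Eji19]{Eji} S.~Ejiri, \emph{When is the Albanese morphism an algebraic fiber space in positive characteristic?}, Manuscripta Math. \textbf{160} (2019).

\bibitem[ES19]{ES} S.~Ejiri and A.~Sannai, \emph{A characterization of ordinary abelian varieties by the Frobenius push-forward of the structure sheaf II}, Int. Math. Res. Not. (2019), arXiv:1702.04209.

\bibitem[HM93]{HM} C.~Han and P.~Monsky, \emph{Some surprising Hilbert--Kunz functions}, Math. Z. \textbf{214} (1993).

\bibitem[Har15]{Har} N.~Hara, \emph{Looking out for Frobenius summands on a blown-up surface of $\mathbb{P}^2$}, Illinois J. Math. \textbf{59} (2015).

\bibitem[Kun69]{Kun} E.~Kunz, \emph{Characterizations of regular local rings of characteristic $p$}, Amer. J. Math. \textbf{91} (1969).

\bibitem[MR83]{MR} V.~B. Mehta and A.~Ramanathan, \emph{Homogeneous bundles in characteristic $p$}, in Algebraic geometry---open problems, Lecture Notes in Math. \textbf{997}, Springer, 1983.

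\bibitem[Rad92]{Rad} N.~Radu, \emph{Une classe d'anneaux noeth\'eriens}, Rev. Roumaine Math. Pures Appl. \textbf{37} (1992).

\bibitem[Roc70]{Roc} R.~T. Rockafellar, \emph{Convex analysis}, Princeton University Press, 1970.

\bibitem[ST16]{ST} A.~Sannai and H.~Tanaka, \emph{A characterization of ordinary abelian varieties by the Frobenius push-forward of the structure sheaf}, Math. Ann. \textbf{366} (2016).

\bibitem[Tho00]{Tho} J.~F. Thomsen, \emph{Frobenius direct images of line bundles on toric varieties}, J. Algebra \textbf{226} (2000).

\end{thebibliography}

\end{document}
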